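\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ssup}{\operatorname{SS}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pH}{{}^pH}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{Vanishing Cycles and Degenerate Perverse Sheaves\\ on Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In [W] Weissauer proved that an irreducible perverse sheaf of Euler characteristic zero on a complex abelian variety is invariant under the translations by a nonzero abelian subvariety. We give a short direct proof of this result (theorem \ref{inv} below). The abelian subvariety is read off from the singular support, and the invariance follows from one computation of vanishing cycles, that of a nondegenerate quadratic form.

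\medskip
Several proofs are known. The one in [W] is an induction over the simple factors, which involves convolution products and reduction to characteristic $p$. Schnell [S, theorem 7.6] obtains the result from his structure theory for Fourier-Mukai transforms of holonomic $D$-modules, which builds on Simpson's work on rank one local systems. A second proof by Weissauer [W2] treats finite fields first and reaches $\C$ by Drinfeld's specialization method. Liu, Maxim and Wang [LMW, theorem 5.5] use the Mellin transform and the theorem that cohomology jump loci are unions of translated subtori. The last three papers also cover situations not considered here, namely irregular $D$-modules, finite fields and semiabelian varieties.

\medskip
The present proof needs no induction, no Fourier or Mellin transform, no generic vanishing theorem and no decomposition theorem. It uses the index formula of [FK] and three textbook facts about sheaves, stated in section \ref{facts}. It extends the short argument that Kr\"amer and Weissauer [KrW, proposition 10.1] gave for simple abelian varieties. Whether such an extension exists was asked in the introduction of [W1].

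\section{Statement of the results}

{\it Notations}. Throughout, $X$ is a complex abelian variety of dimension $g$, and $T_a$ is the translation by $a\in X$. Sheaves are sheaves of $\C$-vector spaces in the classical topology, and $\chi(K)=\sum_i(-1)^i\dim H^i(X,K)$. Put $V=\Lie(X)$. Invariant forms trivialize the cotangent bundle, and the second projection
$$\gamma:\ T^*X=X\times V^*\longrightarrow V^*$$
is a proper morphism, the {\it Gauss map}. For an abelian subvariety $A$ we write $A^\perp\subseteq V^*$ for the annihilator of $\Lie(A)$, so that $T^*(X/A)=X/A\times A^\perp$. For an irreducible closed subvariety $Z\subseteq X$ let $\Lambda_Z\subseteq T^*X$ be the closure of the conormal bundle of the smooth locus of $Z$. It is an irreducible Lagrangian subvariety, in particular of dimension $g$. Clearly
\begin{equation}\label{easy}
Z+A=Z\quad\Longrightarrow\quad\gamma(\Lambda_Z)\subseteq A^\perp\ .
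\end{equation}

The main theorem of [W] is the following.

\begin{Theorem}\label{inv}
Let $K$ be an irreducible perverse sheaf on $X$ with $\chi(K)=0$. Then $X$ has an abelian subvariety $A\neq 0$ with $T_a^*K\cong K$ for every $a\in A$.
\end{Theorem}

{\it The index formula}. The singular support $\ssup(K)\subseteq T^*X$ of a perverse sheaf $K\neq0$ is the characteristic variety of the corresponding $D$-module [KS, theorem 11.3.3]. It is a nonempty finite union of conormal varieties $\Lambda_{Z_i}$, and each of them has a multiplicity $m_i>0$ in the characteristic cycle. Kashiwara's index formula, in the form of [FK, theorem 1.3], reads
$$\chi(K)\ =\ \sum_i\ m_i\cdot\deg(\gamma:\Lambda_{Z_i}\to V^*)\ ,$$
where the degree is the number of points in a general fiber. Hence $\chi(K)\geq 0$, and
\begin{equation}\label{index}
\chi(K)=0\quad\Longleftrightarrow\quad\dim\gamma(\ssup(K))<g\ .
\end{equation}

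We shall prove a statement which makes no assumption on $\chi(K)$.

\begin{Theorem}\label{descent}
Let $K$ be an irreducible perverse sheaf on $X$, and put $d=g-\dim\gamma(\ssup(K))$. Then there are an abelian subvariety $A$ of dimension $d$ with quotient map $q:X\to X/A$, a local system $L$ of rank one on $X$, and an irreducible perverse sheaf $N$ on $X/A$, such that
$$K\ \cong\ L\otimes q^*N[d]\ .$$
\end{Theorem}

{\it Reformulations}. Theorem \ref{descent} gives theorem \ref{inv}, together with the equivalent forms listed in [W, theorem 2].

\begin{Corollary}\label{equiv}
If $K$ is an irreducible perverse sheaf on $X$, each of the following conditions implies the others.
\begin{itemize}
\item[a)] $\chi(K)=0$.
\item[b)] $K\cong L\otimes q^*N[\dim A]$ for a quotient $q:X\to X/A$ by an abelian subvariety $A\neq0$, a rank one local system $L$ and a perverse sheaf $N$.
\item[c)] There is an isogeny $\pi:A\times B\to X$ with $A\neq0$ and $\pi^*K\cong P\boxtimes Q$, where $P$ and $Q$ are perverse and $P$ is invariant under all translations of $A$.
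\item[d)] $T_a^*K\cong K$ for all points $a$ of an abelian subvariety $A\neq0$.
\end{itemize}
\end{Corollary}

{\it Proof}. By (\ref{index}) and theorem \ref{descent}, a) implies b). Next, b) implies d), because $q\circ T_a=q$ for $a\in A$, and $T_a^*L\cong L$ since $T_a$ is homotopic to the identity. If d) holds, the connected group $A$ preserves $\ssup(K)$ and therefore each of its components. Then a) follows from (\ref{easy}) and (\ref{index}); this implication does not use irreducibility.

Given b), choose an abelian subvariety $B$ such that the addition map $\pi:A\times B\to X$ is an isogeny. Then c) holds with $P=L|_A[\dim A]$ and $Q=L|_B\otimes(q|_B)^*N$. Finally c) gives $\deg(\pi)\chi(K)=\chi(P)\chi(Q)$, and $\chi(P)=0$ by the implication from d) to a). \qed

\medskip
{\it Outline of the proof of theorem \ref{descent}}. A component of $\ssup(K)$ whose Gauss image has maximal dimension is stable under an abelian subvariety $A$ of dimension $d$ (section \ref{gauss}). Let $f$ be a local primitive of a general form in $A^\perp$. Near a suitable coset of $A$, the vanishing cycles of $K$ with respect to $f$ are a nonzero local system on that coset, placed in degree $-d$ (section \ref{coset}). After a rank one twist this local system has a section. Since the vanishing cycle functor is $t$-exact and commutes with $Rq_*$, the twisted sheaf satisfies $\pH^{-d}(Rq_*K)\neq0$, and so it comes from $X/A$ (section \ref{main}).

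\medskip
The criterion used at the end goes back to [BBD, 4.2.6]. It is also applied in [W, section 5], where under additional hypotheses it is verified by restricting a twist of $K$ to a fiber of a quotient map. The point of the present proof is to take vanishing cycles in place of this restriction. Near the coset they see only one component of $\ssup(K)$, so the other components, which a priori may be stable under quite different abelian subvarieties, play no role. Microlocalization along the finite fibers of the Gauss map was used by Kr\"amer [Kr] in the study of Tannaka groups.

\section{Standard facts}\label{facts}

Let $f$ be a holomorphic function on a complex manifold $\Omega$. For a bounded complex of sheaves $G$ on $\Omega$, constructible or not, put
$$\Phi_f(G)\ =\ \bigl(R\Gamma_{\{\re f\geq0\}}\,G\bigr)\big|_{f^{-1}(0)}\ ,$$
extended by zero to $\Omega$. We allow $f=0$, in which case $\Phi_f$ is the identity. The functor $\Phi_f$ commutes with tensoring by a local system of finite rank. For a proper holomorphic map $q$, base change gives
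\begin{equation}\label{proper}
\Phi_h\circ Rq_*\ \cong\ Rq_*\circ\Phi_{h\circ q}\ .
\end{equation}
Holomorphic covectors are identified with real ones by taking real parts. The definition of the singular support [KS, section 5.1] then shows
\begin{equation}\label{def}
(x,d_xf)\notin\ssup(G)\quad\Longrightarrow\quad\Phi_f(G)=0\ \mbox{ in a neighborhood of }x\ .
\end{equation}
We use the following three results.

\begin{itemize}
\item[(F1)] {\it Exactness}. On $\C$-constructible complexes $\Phi_f$ is the usual shifted vanishing cycle functor $\phi_f[-1]$ ([KS, exercise VIII.13]; see also [M, section 3]). It is $t$-exact for the perverse $t$-structure, and hence commutes with the functors $\pH^i$ ([KS, corollary 10.3.13], [D, theorem 5.2.21]).

\item[(F2)] {\it Local form along a conormal bundle} [KS, proposition 6.6.1]. Let $Z\subseteq\Omega$ be a closed submanifold and $p$ a point of its conormal bundle $T^*_Z\Omega$. Suppose $\ssup(G)\subseteq T^*_Z\Omega$ in a neighborhood of $p$. Then in the localized category $D^b(\Omega;p)$ the complex $G$ is isomorphic to a constant complex $M_Z$ on $Z$, for some bounded complex $M$ of vector spaces. This means that there are morphisms $G\leftarrow G'\to M_Z$ in $D^b(\Omega)$ whose cones do not have $p$ in their singular support.

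\item[(F3)] {\it Smooth pullback} [BBD, 4.2.4--4.2.6]. Let $q$ be a smooth surjective morphism of varieties with connected fibers of dimension $d$. Then $q^*[d]$ takes irreducible perverse sheaves to irreducible perverse sheaves, and $\pH^i(Rq_*K)=0$ for perverse $K$ and $i<-d$.
\end{itemize}

\section{The Gauss map}\label{gauss}

The first lemma is known, see [W1, theorem 1] and [DHL, section 3.1]. We include a proof. It combines the tangent space computation from the classical biduality theorem for projective varieties with the countability argument found in both references.

\begin{Lemma}\label{linear}
For every irreducible closed subvariety $Z\subseteq X$ there is an abelian subvariety $A$, possibly zero, with $Z+A=Z$ and $\gamma(\Lambda_Z)=A^\perp$.
\end{Lemma}

{\it Proof}. The image $W=\gamma(\Lambda_Z)$ is closed and irreducible, say of dimension $g-e$. By generic smoothness there is a smooth dense Zariski open subset $\Lambda^\circ\subseteq\Lambda_Z$ on which $\gamma$ is a submersion to the smooth locus of $W$. For $p=(x,\xi)\in\Lambda^\circ$ let $\mathfrak a_\xi\subseteq V$ be the annihilator of $T_\xi W\subseteq V^*$. It has dimension $e$.

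Suppose $(v,0)\in T_p\Lambda^\circ\subseteq V\oplus V^*$. Every $\zeta\in T_\xi W$ lifts to a vector $(v',\zeta)\in T_p\Lambda^\circ$, and $\zeta(v)=0$ because $T_p\Lambda^\circ$ is Lagrangian. Thus $v\in\mathfrak a_\xi$. The fiber of $\Lambda^\circ$ over $\xi$, viewed in $X$, is smooth of dimension $e$. So its tangent space at each of its points is the same space $\mathfrak a_\xi$.

The closure $C$ of this fiber therefore contains $x+\exp(v)$ for all small $v\in\mathfrak a_\xi$, and then for all $v\in\mathfrak a_\xi$ by the identity theorem. The Zariski closure of the group $\exp(\mathfrak a_\xi)$ is an abelian subvariety $A_\xi$ with $x+A_\xi\subseteq C$. As $\dim C=e$, we obtain
$$\Lie(A_\xi)=\mathfrak a_\xi\quad,\quad (x+A_\xi)\times\{\xi\}\subseteq\Lambda_Z\ .$$
Now $\mathfrak a_\xi$ varies continuously on the connected manifold $\Lambda^\circ$, while $X$ has only countably many abelian subvarieties. Hence $A_\xi=A$ is independent of $p$. Since $\Lambda^\circ$ is dense, $\Lambda_Z$ is stable under $A$, and so is $Z$. By (\ref{easy}) we have $W\subseteq A^\perp$, and both have dimension $g-e$. \qed

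\begin{Lemma}\label{point}
Let $K\neq0$ be a perverse sheaf on $X$ and $d=g-\dim\gamma(\ssup(K))$. Then there are an abelian subvariety $A$ of dimension $d$ with quotient map $q:X\to Y=X/A$, an open set $U\subseteq Y$, a closed complex submanifold $S\subseteq U$, a point $y\in S$, and a holomorphic function $h$ on $U$ with $h(y)=0$, such that:
\begin{enumerate}
\item The point $y$ is a nondegenerate critical point of $h|_S$.
\item For every $x\in q^{-1}(y)$, the set $\ssup(K)$ coincides with the conormal bundle of $q^{-1}(S)$ in a neighborhood of the point $(x,d_x(h\circ q))$.
\end{enumerate}
\end{Lemma}

{\it Proof}. Step 1) Let $\Lambda_i=\Lambda_{Z_i}$, $1\leq i\leq r$, be the distinct components of $\ssup(K)$, and let $A_i$ be attached to $Z_i$ by lemma \ref{linear}. Number them so that $A=A_1$ has the smallest dimension. This dimension is $d$. Put $\tilde Z=q(Z_1)$, and let $\tilde\Lambda\subseteq T^*Y=Y\times A^\perp$ be its conormal variety. Since $Z_1=q^{-1}(\tilde Z)$, we have $\Lambda_1=\tilde q^{-1}(\tilde\Lambda)$ for the proper map
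$$\tilde q=q\times\mathrm{id}:\ X\times A^\perp\longrightarrow Y\times A^\perp\ .$$

Step 2) For $i>1$ the closed subvariety $D_i=\tilde q(\Lambda_1\cap\Lambda_i)$ is not all of $\tilde\Lambda$. Otherwise $A^\perp=\gamma(\Lambda_1\cap\Lambda_i)\subseteq A_i^\perp$, so $A_i\subseteq A$, and $A_i=A$ by minimality. Then $\Lambda_1\cap\Lambda_i$ is stable under $A$, hence equal to $\tilde q^{-1}(D_i)=\Lambda_1$. This is impossible for distinct components.

\medskip
Step 3) The projection $\tilde\Lambda\to A^\perp$ is a surjection between irreducible varieties of dimension $g-d$, so it is generically \'etale. Choose a point $(y,\eta)\in\tilde\Lambda$ at which it is \'etale, which lies in no $D_i$, and such that $y$ is a smooth point of $\tilde Z$. Let $U$ be a small ball around $y$ for which $S=\tilde Z\cap U$ is smooth. Let $h$ be the primitive of the invariant form $\eta$ on $U$ with $h(y)=0$.

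For $x\in q^{-1}(y)$ the point $(x,d_x(h\circ q))=(x,\eta)$ lies on $\Lambda_1$ and on no other $\Lambda_i$. This gives the second assertion. The graph of $dh$ is $U\times\{\eta\}$, and by the \'etale condition it meets $T^*_SU$ transversally at $(y,\eta)$. In coordinates $(z,w)$ with $S=\{w=0\}$, this says that the functions $w_j$ and $\partial h/\partial z_k$ vanish at $y$ and have independent differentials there. That is the first assertion. \qed

\section{Vanishing cycles along a coset}\label{coset}

We keep the notation of lemma \ref{point} and put
$$\Omega=q^{-1}(U)\ ,\quad Z=q^{-1}(S)\ ,\quad F=q^{-1}(y)\ ,\quad f=h\circ q\ .$$
Thus $f$ is defined in a neighborhood of the whole coset $F$ of $A$.

\begin{Proposition}\label{local}
After shrinking $U$ around $y$, we have $\Phi_f(K|_\Omega)\cong E[d]$ for a nonzero local system $E$ of finite rank on $F$, extended by zero to $\Omega$.
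\end{Proposition}

{\it Proof}. Fix $x\in F$ and put $p=(x,d_xf)\in T^*_Z\Omega$. By lemma \ref{point} and (F2), $K|_\Omega$ is isomorphic in $D^b(\Omega;p)$ to a constant complex $M_Z$. Here $M\neq0$, because $p\in\ssup(K)$. By (\ref{def}), applied to the two cones in (F2), the complexes $\Phi_f(K|_\Omega)$ and $\Phi_f(M_Z)$ are isomorphic in a neighborhood of $x$.

Let $s=\dim S$. The holomorphic Morse lemma for $h|_S$ provides coordinates $z_1,\dots,z_s,u_1,\dots,u_d$ on $Z$ around $x$ with
$$f|_Z=z_1^2+\dots+z_s^2\quad,\quad F=\{z=0\}\ .$$
The real part of $f|_Z$ does not depend on $u$, and it is a nondegenerate real quadratic form of index $s$ in $z$. Hence $\Phi_f(M_Z)\cong M_F[-s]$ near $x$.

This holds at every $x\in F$. So in a neighborhood of $F$ the complex $\Phi_f(K|_\Omega)$ is supported on $F$, and its cohomology sheaves on $F$ are locally constant and not all zero. Since $q$ is proper, we can shrink $U$ so that this neighborhood is $\Omega$. By (F1) the complex is perverse. As $F$ is a connected manifold of dimension $d$, it is therefore a local system on $F$ placed in degree $-d$. \qed

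\section{Proof of the main theorem}\label{main}

We prove theorem \ref{descent}, and with it theorem \ref{inv} and corollary \ref{equiv}. Let $K$ be an irreducible perverse sheaf on $X$, and apply lemma \ref{point} and proposition \ref{local}.

\medskip
Step 1) The group $\pi_1(F)=\pi_1(A)$ is abelian, so $E$ contains a local system of rank one. Since $\pi_1(X)/\pi_1(A)=\pi_1(Y)$ is free abelian, this subsystem is the restriction of a rank one local system $L$ on $X$. The perverse sheaf $K'=L^{-1}\otimes K$ is irreducible, and for $E'=L^{-1}|_F\otimes E$ we have
$$\Phi_f(K'|_\Omega)\cong E'[d]\quad,\quad H^0(F,E')\neq0\ .$$

Step 2) By (\ref{proper}) the complex $\Phi_h((Rq_*K')|_U)$ is supported at the point $y$, with stalk $R\Gamma(F,E')[d]$. For complexes supported at a point, perverse and ordinary cohomology agree. Therefore (F1) gives
$$\Phi_h\bigl(\pH^{-d}(Rq_*K')|_U\bigr)_y\ \cong\ H^0(F,E')\ \neq\ 0\ .$$
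In particular $\pH^{-d}(Rq_*K')\neq0$.

\medskip
Step 3) Let $N$ be an irreducible perverse subsheaf of $\pH^{-d}(Rq_*K')$. By (F3) the complex $Rq_*K'$ has no perverse cohomology in degrees below $-d$. So truncation gives a morphism
$$N[d]\ \longrightarrow\ \pH^{-d}(Rq_*K')[d]\ \longrightarrow\ Rq_*K'\ .$$
It is nonzero, since on $\pH^{-d}$ it induces the inclusion of $N$. Its adjoint $q^*N[d]\to K'$ is then nonzero as well. By (F3) this is a morphism between irreducible perverse sheaves, hence an isomorphism. Thus $K\cong L\otimes q^*N[d]$. \qed

\medskip
{\bf Remark}. The case $A=X$ needs no separate treatment. There $Y$ is a point, $f=0$, and proposition \ref{local} says that $K$ is a shifted local system. If $X$ is simple and $\chi(K)=0$, no other case occurs, and the proof becomes that of [KrW].

\bigskip\noindent
{\bf References}

\medskip\noindent
[BBD] Beilinson A., Bernstein J., Deligne P., {\it Faisceaux pervers}, Ast\'erisque 100 (1982)

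\medskip\noindent
[D] Dimca A., {\it Sheaves in topology}, Universitext, Springer (2004)

\medskip\noindent
[DHL] Dutta Y., Hao F., Liu Y., {\it Generic vanishing, 1-forms, and topology of Albanese maps}, arXiv:2104.07074

\medskip\noindent
[FK] Franecki J., Kapranov M., {\it The Gauss map and a noncompact Riemann-Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. 104 (2000), 171--180

\medskip\noindent
[KS] Kashiwara M., Schapira P., {\it Sheaves on manifolds}, Grundlehren der mathematischen Wissenschaften 292, Springer (1990)

\medskip\noindent
[Kr] Kr\"amer T., {\it Characteristic cycles and the microlocal geometry of the Gauss map, I}, arXiv:1604.02389

\medskip\noindent
[KrW] Kr\"amer T., Weissauer R., {\it Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. 24 (2015), 531--568

\medskip\noindent
[LMW] Liu Y., Maxim L., Wang B., {\it Perverse sheaves on semi-abelian varieties}, arXiv:1804.05014

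\medskip\noindent
[M] Massey D., {\it Natural commuting of vanishing cycles and the Verdier dual}, arXiv:0908.2799

\medskip\noindent
[S] Schnell C., {\it Holonomic D-modules on abelian varieties}, Publ. Math. IH\'ES 121 (2015), 1--55

\medskip\noindent
[W] Weissauer R., {\it Degenerate perverse sheaves on abelian varieties}, arXiv:1204.2247

\medskip\noindent
[W1] Weissauer R., {\it On subvarieties of abelian varieties with degenerate Gau\ss\ mapping}, arXiv:1110.0095

\medskip\noindent
[W2] Weissauer R., {\it Vanishing theorems for constructible sheaves on abelian varieties over finite fields}, Math. Ann. 365 (2016), 559--578

\end{document}
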